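# Two-Sided Bounds and Exact Large-$N$ Limits for the Quantum Breathing Mode of Trapped Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the breathing mode of $N$ harmonically trapped fermions with the repulsion $\lambda/r^\alpha$, without approximating the many-body state. Sum rules bound its frequency only from above. In one dimension, we show that the first excited state, divided by the ground state, is monotone and convex, and we derive lower bounds from this property. For every particle number and coupling, the frequency lies between $\sqrt3$ and $2$ trap frequencies for charges, and between $2$ and $\sqrt5$ for dipoles. As $N\to\infty$, it tends to $\max\{2,\sqrt{2+\alpha}\}$. The quantum-classical crossover of the Coulomb chain is proved to occur at $\lambda\sim\sqrt N/\ln N$. In two and more dimensions, the mean frequency tends to the classical value $\sqrt{2+\alpha}$ for every $\alpha$, and the coupling-averaged width of the response vanishes.

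---

Collective oscillations are among the most accessible probes of confined particles, from electrons in quantum dots to ion chains and ultracold gases [1]. The breathing mode is particularly informative, because its frequency depends on the interaction. We measure all frequencies in units of the trap frequency. A classical crystal with the pair potential $\lambda/r^\alpha$ breathes at $\omega_{\rm cl}=\sqrt{2+\alpha}$ [2], and even its nonlinear motion is known exactly [3]. Ideal and scale-invariant gases breathe at the frequency $2$ [4].

Between these limits, the frequency $\omega_{\rm rel}$ of the relative motion depends on the coupling, the particle number and the dimension [5, 6]. Abraham, Bonitz, McDonald, Orlando and Brabec [7] sharpened the sum-rule estimate of this frequency by removing the center of mass (see also [8]). With Hartree-Fock and Thomas-Fermi ground states, they found that large Coulomb systems approach the ideal value in one dimension (1D) and the classical value in two dimensions (2D). They left the role of the form of the interaction open. Related work includes Monte Carlo energies of the Coulomb chain [9] and the local-density prediction of a crossover from $2$ to $\sqrt5$ for 1D dipoles [10]. For large quantum dots, the limiting ground-state energy and density are known rigorously [11].

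These results do not determine the exact frequency. Even with the exact ground state, a sum rule gives only an upper bound [12], and this remains so in recent applications [13]. In particular, an upper bound that tends to $2$ does not show that the frequency does. The only general lower bound in 1D that we know is $\omega_{\rm rel}\ge1$, which follows from convexity [14].

In this work, we prove three statements about the full many-body problem.

**(i) Finite 1D systems.** For spin-polarized fermions with any $N\ge2$, $\lambda>0$ and $\alpha\ne2$, the lowest excitation of the relative motion carries monopole strength, and

$$\min\{2,\omega_{\rm cl}\}<\omega_{\rm rel}<\max\{2,\omega_{\rm cl}\}.\tag{1}$$

This interval is quoted without proof in [7] for $\alpha=1,3$. It is optimal. For $\alpha<2$, we also obtain a sharper lower bound from the mean particle positions in the ground state, Eq. (22).

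**(ii) Large 1D systems.** For fixed $\lambda$ and every $\alpha>0$,

$$\lim_{N\to\infty}\omega_{\rm rel}=\max\{2,\omega_{\rm cl}\},\tag{2}$$

and the entire energy-weighted monopole strength concentrates at this frequency. For Coulomb interaction, with $\epsilon=\lambda(1+\ln N)/\sqrt N$ and absolute constants $c,C>0$,

$$c\min\{1,\epsilon\}\le4-\omega_{\rm rel}^2\le3\epsilon^{1/3},\qquad\omega_{\rm rel}^2-3\le C\epsilon^{-1/3}\tag{3}$$

for all $N$ and $\lambda$.

**(iii) Higher dimensions.** For $d\ge2$, the root-mean-square monopole frequency tends to $\omega_{\rm cl}$ for all $\lambda$ and $\alpha$. The squared width of the response, integrated over all larger couplings, tends to zero, Eq. (29).

The main tool is a comparison principle for the path integral. It combines three known ideas: monotone couplings of Gibbs measures [15], convexity of the solutions of cooperative differential equations [16], and the existence of an increasing slowest mode for monotone Markov chains [17]. We apply them to the majorization order of the particle positions.

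We first introduce the model and the sum rules. We then establish the shape of the first excited state and some ground-state estimates. Finally, we apply these to finite and to large systems.

## 1. Theory

### 1.1 Relative Hamiltonian

In oscillator units, the relative motion takes place in the Euclidean space $X=\{x\in\mathbb R^{dN}:\sum_ix_i=0\}$. Its Hamiltonian is

$$H=T+V+W,\qquad T=-\tfrac12\Delta_X,\quad V=\tfrac12|x|^2,\quad W=\sum_{i<j}w(|x_{ij}|),\tag{4}$$

with $x_{ij}=x_j-x_i$ and $w(r)=\lambda r^{-\alpha}$, $\alpha>0$. We write $U=V+W$.

The operator is defined by its quadratic form on antisymmetric states. It has eigenvalues $E_0\le E_1\le\dots$ and rapidly decaying eigenfunctions $\psi_i$. We set $\omega_i=E_i-E_0$ and $G_{i0}=\langle\psi_i|G|\psi_0\rangle$, and write $\langle G\rangle$ or $\bar G$ for ground-state averages. Positive constants $c,C$ depend only on $d$ and $\alpha$.

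### 1.2 Ordered configurations in one dimension

Spin-polarized fermions on a line are described by $H$ on the convex cone

$$\mathcal C=\{x\in X:x_1<\dots<x_N\}$$

with Dirichlet boundary conditions. The ground state is unique and positive, and $\omega_{\rm rel}=\omega_1$.

For $k=1,\dots,N-1$, we introduce the gaps $g_k(x)=x_{k+1}-x_k$ and the partial sums $S_k(x)=\sum_{j>k}x_j$. Both are positive on $\mathcal C$. Summation by parts gives

$$x\cdot y=\sum_kS_k(x)\,g_k(y),\qquad x,y\in X.\tag{5}$$

The majorization order $x\preceq y$ means that $S_k(x)\le S_k(y)$ for all $k$. We call a function *increasing* if it respects this order. By Eq. (5), a smooth $F$ is increasing on $\mathcal C$ exactly if all $g_k(\nabla F)\ge0$.

Let $e_k\in X$ be the gradient of $S_k$, so that $|e_k|^2=k(N-k)/N$. A displacement along $e_k$ opens the gap $k$ at unit rate and leaves the other gaps unchanged. The force transmitted across this gap is

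$$P_k(x)=-e_k\cdot\nabla W=-\sum_{i\le k<j}w'(x_{ij}).\tag{6}$$

It is positive and convex. Moreover, it increases with every $S_l$, $l\ne k$. Indeed, $\partial/\partial S_l=\partial_{l+1}-\partial_l$, and $w''$ is decreasing, so that

$$\frac{\partial P_k}{\partial S_l}=\sum_{i\le k}\big[w''(x_l-x_i)-w''(x_{l+1}-x_i)\big]\ge0\qquad(l>k).\tag{7}$$

The case $l<k$ follows by reflection.

These properties also hold for $w_\delta(r)=\lambda r^{-\alpha}+\delta r^{-4}$, which we will use as a regularization. The space $C_c^\infty(\mathcal C)$ is a form core for all $\lambda,\delta\ge0$. By the min-max principle, the eigenvalues therefore converge as $\delta\downarrow0$ or $\lambda\downarrow0$, and the ground states converge in the limiting form norm.

## 2. Sum rules

### 2.1 Weighted moments

A weak monopole kick excites the frequencies $\omega_i$ with the normalized energy-weighted strengths

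$$p_i=\omega_i|V_{i0}|^2/\langle V\rangle,\qquad\sum_ip_i=1.$$

The formula $\mathrm{sr}^*(3,1)$ of [7, 8] reads

$$\omega_{\rm sr}^2:=\sum_ip_i\omega_i^2=\omega_{\rm cl}^2+(2-\alpha)\frac{\langle T\rangle}{\langle V\rangle}=4-(2-\alpha)\frac{\alpha\langle W\rangle}{2\langle V\rangle}.\tag{8}$$

In 1D, it gives $\omega_{\rm rel}\le\omega_{\rm sr}$.

### 2.2 Relations for a single transition

The virial relation $\ddot V=2T-2V+\alpha W$ also has off-diagonal matrix elements. Eliminating $T$ or $W$ by means of $H_{i0}=0$, one finds for $\omega_i>0$

$$(\omega_i^2-4)V_{i0}=(2-\alpha)W_{i0},\qquad(\omega_i^2-\omega_{\rm cl}^2)V_{i0}=(\alpha-2)T_{i0}.\tag{9}$$

Like the usual virial theorem, these identities follow by differentiating with respect to a dilation. Dilations preserve the form domain, so there are no boundary terms. For $w_\delta$, each power contributes to the first identity with its own exponent.

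In 1D, let $\omega=\omega_{\rm rel}$, $f=\psi_1/\psi_0$ with real $\psi_1$, and $u=\nabla f$. The Schrödinger equation gives, for Lipschitz functions $G$ and for $G=V$,

$$\langle G\psi_0|H-E_0|G\psi_0\rangle=\tfrac12\langle|\nabla G|^2\rangle,\qquad2\omega\,G_{10}=\langle u\cdot\nabla G\rangle.\tag{10}$$

To turn these identities into bounds, we need information on the signs of the differences $u_{ij}=u_j-u_i$.

## 3. Analytical methods

### 3.1 Shape of the first excited state

Let $\mathcal F$ be the set of increasing convex functions on $\mathcal C$. We show that *$\psi_1$ can be chosen such that $f\in\mathcal F$*. The proof holds for $w_\delta$ with any $\delta\ge0$.

The set $\mathcal F$ is closed under finite almost-everywhere limits, since convex functions that converge on a dense set converge locally uniformly. We first prove that, for Lipschitz $F\in\mathcal F$ and integer $t\ge1$,

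$$F_t:=\psi_0^{-1}e^{-t(H-E_0)}(F\psi_0)\in\mathcal F.\tag{11}$$

*Discretization.* Let $h=1/n$, $K=e^{-hT}1_{\mathcal C}\,e^{-hU}$ and $\phi=e^{-|x|^2/4}$. Here $e^{-hT}$ is the free heat kernel on $X$. For an integer $t'\ge1$ and $M=n(t+t')$, consider

$$R(x)=\frac{(K^{nt}FK^{nt'}\phi)(x)}{(K^M\phi)(x)}.$$

This is the mean of $F(y^{nt})$ over paths $(y^1,\dots,y^M)\in\mathcal C^M$ with the weight $e^{-\mathcal A}$, where $y^0=x$ and

$$\mathcal A=\sum_{m=1}^M\Big[\frac{|y^m-y^{m-1}|^2}{2h}+hU(y^m)\Big]+\frac{|y^M|^2}{4}.\tag{12}$$

We sample this weight with the Langevin equation $dy=-\nabla\mathcal A\,ds+\sqrt2\,dB$.

The process never leaves $\mathcal C^M$. To see this, let $g$ be the smallest gap and $p$ the largest exponent in the pair potential. Then $\Delta W$ grows at most like $g^{-p-2}$, whereas $|\nabla W|^2$ grows at least like $g^{-2p-2}$, by Eq. (6). Hence $\Delta\mathcal A-|\nabla\mathcal A|^2\le\mathrm{const}\,(1+\mathcal A)$. Since $\mathcal A$ diverges at the boundary and at infinity, this is the Lyapunov criterion for non-explosion.

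Furthermore, $\mathcal A$ is uniformly convex, so solutions with the same noise approach each other exponentially. Comparison with a stationary solution shows that the mean of $F(y^{nt}(s))$ tends to $R(x)$ as $s\to\infty$.

*Comparison.* In the coordinates $z_{mk}=S_k(y^m)$, the drift is

$$b_{mk}(z;x)=\frac{z_{m+1,k}-2z_{mk}+z_{m-1,k}}{h}-hz_{mk}+hP_k(y^m),\tag{13}$$

with $z_{0k}=S_k(x)$ and the convention $z_{M+1,k}=(1-h/2)z_{Mk}$. It is jointly convex in $(z,x)$. By Eq. (7), it is nondecreasing in $x$ and in every coordinate other than $z_{mk}$.

Let $x\preceq\tau x'+(1-\tau)x''$ with $0\le\tau\le1$. Run the three corresponding processes $z,z',z''$ with the same noise and the same initial value. The noise cancels in $\zeta=\tau z'+(1-\tau)z''-z$, and componentwise

$$\dot\zeta\ge b(z+\zeta;x)-b(z;x)=J(s)\zeta,\qquad\zeta(0)=0.$$

Here $J$ is the Jacobian of $b$, averaged along the segment from $z$ to $z+\zeta$. Its off-diagonal entries are nonnegative. Its propagator therefore has nonnegative entries, and $\zeta\ge0$.

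Applying $F\in\mathcal F$, averaging and letting $s\to\infty$, we obtain

$$R(x)\le\tau R(x')+(1-\tau)R(x'').$$

Thus $R\in\mathcal F$.

*Continuum limit.* The Trotter formula for form sums [18] gives $K^{nt}\to e^{-tH}1_{\mathcal C}$ strongly, with Dirichlet conditions. A Gaussian integral shows that $K\phi\le\phi$, which controls the unbounded factor $F$ by dominated convergence. Along a subsequence, $R$ thus converges almost everywhere to

$$\frac{e^{-tH}Fe^{-t'H}\phi}{e^{-(t+t')H}\phi}.$$

As $t'\to\infty$, the function $e^{-t'(H-E_0)}\phi$ converges in the form norm to a positive multiple of $\psi_0$. This proves Eq. (11).

*Projection.* Any $G\in C_c^\infty(\mathcal C)$ becomes a Lipschitz element of $\mathcal F$ if we add a large multiple of $\sqrt{1+|x|^2}+\sum_kS_k$, which is itself such an element. These elements therefore span a dense subspace of $L^2(\psi_0^2dx)$. For one of them, $F\psi_0$ has a nonzero projection on the eigenspace of $E_1$. This projection, divided by $\psi_0$, is

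$$\lim_{t\to\infty}e^{\omega t}(F_t-\bar F)\in\mathcal F.$$

After normalization, it is the required $f$. In particular,

$$D_k:=g_k(u)\ge0,\qquad u_{ij}\ge0\quad(i<j),$$

and the $D_k$ do not all vanish identically.

### 3.2 Mean positions

An increase of $\lambda$ or $\delta$ increases the drift (13). The same comparison, with $F=S_k$ and $t\to\infty$, shows that *each $\bar S_k=S_k(\bar x)$ is nondecreasing in $\lambda$ and $\delta$*.

For the ideal gas, $\psi_0\propto e^{-|x|^2/2}\prod_{i<j}x_{ij}$. We integrate $e_k\cdot\nabla\psi_0^2$ over $\mathcal C$ and use Jensen's inequality together with $\sum_{i\le k<j}x_{ij}=NS_k$. This gives

$$\bar S_k=\sum_{i\le k<j}\langle x_{ij}^{-1}\rangle\ge\frac{k^2(N-k)^2}{N\bar S_k}.$$

Hence, for every coupling,

$$\bar S_k\ge\frac{k(N-k)}{\sqrt N}=\sqrt N\,|e_k|^2.\tag{14}$$

Next, translating $\psi_0$ by $se_k$ with $s>0$ keeps its support in $\mathcal C$ and cannot lower the energy. The limit $s\downarrow0$ gives $\langle P_k\rangle\le\bar S_k$. Since $-w'$ is strictly convex,

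$$P_k(\bar x)<\langle P_k\rangle\le\bar S_k.\tag{15}$$

### 3.3 Comparison with the classical ground state

In this subsection, the dimension and the spin are arbitrary. Let $x^*$ minimize $U$, with the energy $E_{\rm cl}=V_{\rm cl}+W_{\rm cl}$. Scaling gives $2V_{\rm cl}=\alpha W_{\rm cl}$. We define

$$\xi=\frac{E_0-E_{\rm cl}}{E_{\rm cl}},\qquad q=\frac{N^{1+1/d}}{E_{\rm cl}}.$$

Up to a constant, $q$ is the ratio of ideal and classical energies that serves as a heuristic indicator in [7].

*Trial state.* Choose distinct points $v_i\in\mathbb Z^d$ with $|v|\le CN^{1/2+1/d}$. Label them so that $x^*\cdot v$ is maximal. Exchanging two labels shows that $x^*_{ij}\cdot v_{ij}\ge0$.

For $0<\beta\le1$ and $s>0$, put $y=(1+\beta)x^*+sv$ and $r^2=\beta s^2/8$. Then

$$|y_{ij}|^2\ge(1+\beta)|x_{ij}^*|^2+s^2\ge(|x_{ij}^*|+2r)^2.$$

Take a Slater determinant of bump functions on the disjoint balls of radius $r$ around the $y_i$. It has $\langle W\rangle\le W_{\rm cl}$ and $\langle T\rangle\le CN/r^2$. With $\mu=sN^{1/2+1/d}/|x^*|$, it is supported in $|x|\le(1+\beta+C\mu)|x^*|$. Removing the center-of-mass energy only lowers its energy. Therefore

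$$\xi\le C\Big[\beta+\mu+\mu^2+\frac{q^2}{\beta\mu^2}\Big].$$

The choice $\mu=\sqrt q$, $\beta=\min\{1,\sqrt q\}$ yields

$$\xi\le C(\sqrt q+q).\tag{16}$$

*Classical energy.* Let $\rho^2=|x|^2/N$, so that at least $N/2$ particles lie within the radius $\sqrt2\rho$. There are three lower bounds on $W$.

- Jensen's inequality over all pairs gives $W\ge c\lambda N^2\rho^{-\alpha}$. For bounded $N$, this implies the next two bounds.
- Cover the ball by at most $N/4$ cubes of side $C\rho N^{-1/d}$. At least $N/4$ pairs share a cube, so $W\ge c\lambda N^{1+\alpha/d}\rho^{-\alpha}$.
- For $d=\alpha=1$, the $n\ge N/2$ inner particles obey $\sum_i(x_{i+m}-x_i)\le Cm\rho$. Thus $\sum_i(x_{i+m}-x_i)^{-1}\ge c(n-m)^2/(m\rho)$. Summing over $m$ gives $W\ge c\lambda N^2(1+\ln N)/\rho$.

Minimizing $N\rho^2/2+W$ over $\rho$, we obtain

$$q\le CN^{1/d}\big(\lambda N^{\max\{1,\alpha/d\}}\big)^{-2/(2+\alpha)},\qquad q\le C\epsilon^{-2/3}\ \text{ for }d=\alpha=1.\tag{17}$$

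*Energy ratios.* Rescaling any configuration to the size of $x^*$ shows that $W\ge W_{\rm cl}(V_{\rm cl}/V)^{\alpha/2}$. The virial theorem and Jensen's inequality then give

$$1\ge\frac{\alpha\langle W\rangle}{2\langle V\rangle}\ge\Big(\frac{V_{\rm cl}}{\langle V\rangle}\Big)^{1+\alpha/2}.\tag{18}$$

In particular, $\langle V\rangle\ge V_{\rm cl}=\alpha E_{\rm cl}/(2+\alpha)$. Since $\langle T\rangle\le E_0-E_{\rm cl}$, Eq. (8) implies

$$|\omega_{\rm sr}^2-\omega_{\rm cl}^2|\le\frac{|4-\alpha^2|}{\alpha}\,\xi.\tag{19}$$

## 4. Results

### 4.1 Finite systems in one dimension

#### 4.1.1 Sign of the frequency shift

We apply Eq. (10) to $V$ and $W$. For $W$, we first replace $w$ by $\min\{w,L\}$ and let $L\to\infty$. The right-hand side converges monotonically, because $u_{ij}\ge0$. The result is

$$2\omega V_{10}=\sum_k\langle D_kS_k\rangle>0,\qquad2\omega W_{10}=-\sum_k\langle D_kP_k\rangle<0.$$

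Thus the lowest relative excitation always carries monopole strength. Equation (9) becomes

$$\omega_{\rm rel}^2=4+(\alpha-2)\,\frac{\sum_k\langle D_kP_k\rangle}{\sum_k\langle D_kS_k\rangle}.\tag{20}$$

For $\alpha>2$, this gives $\omega_{\rm rel}>2$, and Eq. (8) gives $\omega_{\rm rel}<\omega_{\rm cl}$. For $\alpha<2$, it gives $\omega_{\rm rel}<2$.

#### 4.1.2 Lower bound from the ground state

Let $\alpha<2$. With $P_k$ and $\bar x$ taken for the pure power law, define

$$\theta=\inf_{a\in\mathcal C,\ a\preceq\bar x}\theta(a),\qquad\theta(a)=\max_k\frac{P_k(a)}{S_k(\bar x)}.\tag{21}$$

The choice $a=\bar x$ and Eq. (15) show that $\theta<1$. We will prove

$$\boxed{\ \frac{4-\omega_{\rm rel}^2}{2-\alpha}\le\theta^{\frac1{\alpha+2}}\Big(\frac{\omega_{\rm rel}^2-1}{\alpha+1}\Big)^{\frac{\alpha+1}{\alpha+2}}\ }\tag{22}$$

The left side decreases with $\omega_{\rm rel}$ and the right side increases, so this is a lower bound on the frequency.

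We first work with $w_\delta$, $\delta>0$, whose eigenfunctions vanish to all orders at the boundary. To verify this, take an eigenfunction $\psi$ with energy $E$, and let $G=\max\{g_k,r\}^{-m}$. The identity $\langle G\psi|H-E|G\psi\rangle=\frac12\int|\nabla G|^2\psi^2$ gives

$$\tfrac12\|\nabla(G\psi)\|^2+\int(\delta g_k^{-4}-m^2g_k^{-2}-E)\,G^2\psi^2\le0.$$

The bracket exceeds $1$ for small $g_k$. Letting $r\to0$, we see that $g_k^{-m}\psi$ and $g_k^{-m}\nabla\psi$ are square integrable for every $m$. The following integrations by parts therefore have no boundary terms.

Let $\varphi(r)=\alpha\lambda r^{-\alpha-1}$ and $I=\sum_{i<j}\langle u_{ij}\varphi(x_{ij})\rangle$. In Eq. (20), the $r^{-4}$ term adds a nonnegative contribution to $\omega^2$. Hence

$$(4-\omega^2)\langle x\cdot u\rangle\le(2-\alpha)I.\tag{23}$$

Fix $a\in\mathcal C$ with $a\preceq\bar x$. Differentiating the Schrödinger equation along $a$ gives $(H-E_0)\,a\cdot\nabla\psi_0=-(a\cdot\nabla U)\psi_0$. Projection on $\psi_1$ yields $(a\cdot\nabla U)_{10}=\frac\omega2\,a\cdot\bar u$. Using Eq. (10) with $G=a\cdot\nabla U$, we find

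$$(\omega^2-1)\,a\cdot\bar u=\sum_{i<j}a_{ij}\langle u_{ij}w_\delta''(x_{ij})\rangle\ge(\alpha+1)\sum_{i<j}\Big\langle u_{ij}\varphi(x_{ij})\frac{a_{ij}}{x_{ij}}\Big\rangle.\tag{24}$$

Since $a\cdot\bar u>0$ by Eq. (5), this shows that $\omega>1$.

With $\gamma=(\alpha+1)/(\alpha+2)$, the power law satisfies

$$\varphi(x_{ij})=\big[\varphi(x_{ij})\,a_{ij}/x_{ij}\big]^\gamma\,\varphi(a_{ij})^{1-\gamma}.$$

Because $u_{ij}\ge0$, we may apply Hölder's inequality with the weights $u_{ij}\psi_0^2$:

$$I\le\Big(\frac{\omega^2-1}{\alpha+1}\,a\cdot\bar u\Big)^\gamma\Big(\sum_k\bar D_kP_k(a)\Big)^{1-\gamma}\le\Big(\frac{\omega^2-1}{\alpha+1}\Big)^\gamma\theta(a)^{1-\gamma}\;\bar x\cdot\bar u.\tag{25}$$

The second step uses Eq. (5) and $a\preceq\bar x$.

Finally, we use the convexity of $f$. Let $\bar x^\delta\succeq\bar x$ be the mean positions for $w_\delta$. The tangent inequality and Jensen's inequality give

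$$\langle u\cdot(x-\bar x^\delta)\rangle\ge\langle f\rangle-f(\bar x^\delta)\ge0.$$

Hence $\bar x\cdot\bar u\le\bar x^\delta\cdot\bar u\le\langle x\cdot u\rangle$, and the unknown excited state cancels between Eqs. (23) and (25). Letting $\delta\downarrow0$ and optimizing over $a$ proves Eq. (22).

If $\omega_{\rm rel}^2\le2+\alpha$, the left side of Eq. (22) would be at least $1$ and the right side less than $1$. This completes the proof of Eq. (1). Both ends of the interval are approached for each $N$: the value $2$ as $\lambda\to0$, and, for $\alpha<2$, the value $\omega_{\rm cl}$ as $\lambda\to\infty$ by Eq. (19). For $\alpha>2$, the optimality of the upper end over all $N$ and $\lambda$ follows from Eq. (2).

### 4.2 Large systems

#### 4.2.1 1D, $\alpha<2$

We insert the configuration

$$a_i=\sqrt i-\sqrt{N+1-i}$$

into Eq. (21). By reflection symmetry, it suffices to consider $k\le N/2$. The configuration is admissible, since Eq. (14) gives

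$$S_k(a)=\sum_{i\le k}\frac{N+1-2i}{\sqrt i+\sqrt{N+1-i}}\le\frac{k(N-k)}{\sqrt N}\le\bar S_k.$$

For $m=j-i$, we have $a_{ij}^{-2}\le(\sqrt j-\sqrt i)^{-2}\le2(i+j)/m^2$. At most $\min\{m,k\}$ such pairs straddle the gap $k$, and each has $i+j\le2k+m$. Therefore

$$\sum_{i\le k<j}a_{ij}^{-2}\le\sum_{m=1}^{N-1}\frac{2\min\{m,k\}(2k+m)}{m^2}\le6k(1+\ln N).$$

For Coulomb interaction, $\bar S_k\ge k\sqrt N/2$ now gives $\theta\le12\epsilon$. With $\omega_{\rm rel}<2$, Eq. (22) yields

$$4-\omega_{\rm rel}^2\le(12\epsilon)^{1/3}(3/2)^{2/3}=3\epsilon^{1/3}.$$

In the other direction, Eqs. (8) and (16)–(18), with $\langle V\rangle\le E_0=3V_{\rm cl}(1+\xi)$, give

$$4-\omega_{\rm rel}^2\ge[3(1+\xi)]^{-3/2}\ge c\min\{1,\epsilon\}.$$

The last inequality of Eq. (3) follows from Eq. (19) for $\epsilon\ge1$, and from Eq. (1) otherwise.

Consequently, along any sequence of parameters, $\omega_{\rm rel}\to2$ if and only if $\epsilon\to0$, while $\omega_{\rm rel}\to\sqrt3$ whenever $\epsilon\to\infty$.

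For general $\alpha<2$, we use $N^{-1/2}\le a_{ij}\le2N^{1/2}$. This implies $\varphi(a_{ij})\le2\lambda N^{|\alpha-1|/2}a_{ij}^{-2}$, and thus

$$\theta\le24\lambda(1+\ln N)\,N^{(|\alpha-1|-1)/2}\to0.\tag{26}$$

This proves Eq. (2) for $\alpha<2$. For $\alpha=2$, Eq. (20) gives $\omega_{\rm rel}=2$ exactly.

#### 4.2.2 1D, $\alpha>2$

We must show that the ratio in Eq. (20) tends to $1$ at fixed $\lambda$. By Eq. (1), it is less than $1$.

Since $W$ and $\mathcal C$ are convex, $\psi_0^2e^{|x|^2}$ is log-concave [14]. The measure $\psi_0^2dx$ is therefore a 1-Lipschitz image of the Gaussian measure $\propto e^{-|x|^2}dx$ [19]. It inherits the dimension-free inequalities [20]

$$\mathrm{Ent}(G^2)\le\langle|\nabla G|^2\rangle,\qquad\langle e^{v\cdot(x-\bar x)}\rangle\le e^{|v|^2/4},\qquad\langle|G-\bar G|\rangle\le C\langle|\nabla G|\rangle,\tag{27}$$

where $\mathrm{Ent}(G^2)=\langle G^2\ln(G^2/\langle G^2\rangle)\rangle$. Norms and probabilities below refer to this measure.

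*Size of the weights.* The first inequality implies hypercontractivity [20]. Since $\omega<\omega_{\rm cl}$, we get $\|f\|_4\le C$, and hence $\|f\|_1\ge c$ by Hölder's inequality. The third inequality then gives $\langle|u|\rangle\ge c$. As $|u|\le\sqrt N\sum_kD_k$, we obtain $\sum_k\bar D_k\ge c/\sqrt N$.

On the other hand, $\|D_k\|_2^2\le2\langle|u|^2\rangle=4\omega$. The sequence $\bar S_k$ is concave and vanishes at $k=0,N$, so its values for $1\le k<N$ differ at most by a factor $N$. Thus

$$\sum_k\bar S_k\|D_k\|_2\le CN^{5/2}\sum_k\bar S_k\bar D_k.\tag{28}$$

*Weak forces are improbable.* Fix a small $\beta>0$. Put $\sigma=\bar S_k\ge\sqrt N/2$ and $\ell=(\alpha\lambda/\sigma)^{1/(\alpha+1)}$. Where $P_k\le(1-\beta)\sigma$, we have $g_k\ge\ell$. Closing this gap by up to $s=c\beta\ell$ then keeps $P_k\le(1-\beta/2)\sigma$, if $c$ is small enough.

Let $G$ be a bounded Lipschitz function supported in this region. The translate of $G\psi_0$ by $-se_k$ is an admissible state with the same kinetic energy, and its energy is at least $E_0$. By Eq. (10),

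$$\tfrac12\langle|\nabla G|^2\rangle\ge\Big\langle G^2\big[s(S_k-\sigma)+\tfrac12s\beta\sigma-\tfrac12s^2|e_k|^2\big]\Big\rangle.$$

We use the entropy inequality $\langle G^2Y\rangle\le\mathrm{Ent}(G^2)+\langle G^2\rangle\ln\langle e^Y\rangle$ with $Y=-2s(S_k-\sigma)$. Together with Eqs. (27) and (14), it gives for large $N$

$$\langle|\nabla G|^2\rangle\ge\big(\tfrac12s\beta\sigma-s^2|e_k|^2\big)\langle G^2\rangle\ge\tfrac14s\beta\sigma\langle G^2\rangle.$$

Now take the levels $L_j=(1-\beta-j\beta/m)\sigma$, $j=0,\dots,m$. Let $G$ be the function of $P_k$ that falls linearly from $1$ at $L_{j+1}$ to $0$ at $L_j$ and is constant elsewhere. Since $|\nabla P_k|\le CP_k/g_k$, we have $|\nabla G|\le Cm/(\beta\ell)$. Hence

$$\Pr(P_k\le L_{j+1})\le\frac{Cm^2}{\beta^4\sigma\ell^3}\Pr(P_k\le L_j).$$

For $\alpha>2$, the quantity $\sigma\ell^3\propto\sigma^{(\alpha-2)/(\alpha+1)}$ grows at least like a positive power of $N$. Iterating with a sufficiently large fixed $m$, we obtain

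$$\Pr\big(P_k\le(1-2\beta)\bar S_k\big)=O(N^{-6})$$

uniformly in $k$.

*Conclusion.* Equation (14) implies $|e_k|/\bar S_k\le\sqrt{2/N}$. The Gaussian bound in Eq. (27) therefore gives $\|(S_k/\bar S_k-1-\beta)_+\|_2=O(N^{-3})$. By $D_k\ge0$ and the Cauchy-Schwarz inequality,

$$\langle D_kP_k\rangle\ge(1-2\beta)\bar S_k\bar D_k-O(N^{-3})\,\bar S_k\|D_k\|_2,$$

$$\langle D_kS_k\rangle\le(1+\beta)\bar S_k\bar D_k+O(N^{-3})\,\bar S_k\|D_k\|_2.$$

By Eq. (28), the ratio in Eq. (20) has a lower limit of at least $(1-2\beta)/(1+\beta)$. Since $\beta$ is arbitrary, Eq. (2) follows.

For every $\alpha$, Eq. (8) gives $\omega_{\rm rel}\le\omega_{\rm sr}\le\max\{2,\omega_{\rm cl}\}$. Therefore

$$\sum_ip_i\,|\omega_i^2-\omega_{\rm rel}^2|=\omega_{\rm sr}^2-\omega_{\rm rel}^2\to0.$$

The monopole strength thus collapses onto the limit (2), and the sum rule becomes exact.

#### 4.2.3 2D and higher dimensions

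Equation (17) shows that $q\to0$ at fixed $\lambda$ whenever

$$2\max\{d,\alpha\}>2+\alpha.$$

This covers all $d\ge2$ except $d=\alpha=2$, where the right side of Eq. (19) vanishes anyway. Hence $\omega_{\rm sr}\to\omega_{\rm cl}$ for every coupling and every choice of the ground state.

A mean frequency does not exclude a fragmented response. We therefore consider the squared width

$$\Gamma^2=\sum_ip_i(\omega_i-\omega_{\rm cl})^2.$$

Since $|\omega_i-\omega_{\rm cl}|\le|\omega_i^2-\omega_{\rm cl}^2|/\omega_i$, the second identity in Eq. (9) gives

$$\Gamma^2\le\frac{(2-\alpha)^2}{V_{\rm cl}}\sum_{\omega_i>0}\frac{|T_{i0}|^2}{\omega_i}.$$

Rescaling lengths turns $H$ into $\lambda^{2/(2+\alpha)}(\kappa T+V+W|_{\lambda=1})$, with $\kappa=\lambda^{-4/(2+\alpha)}$. Let $\mathcal E(\kappa)$ be the ground-state energy of the bracket and $\mathcal E_{\rm cl}$ its classical minimum.

The function $\mathcal E$ is concave and increasing, so it is twice differentiable almost everywhere. At such points, the variational principle bounds $\mathcal E''$ from above by the second-order perturbation sum, also if the ground state is degenerate. Therefore

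$$\Gamma^2\le\frac{(2-\alpha)^2(2+\alpha)}{2\alpha}\,\frac{-\kappa^2\mathcal E''(\kappa)}{\mathcal E_{\rm cl}}.$$

The potential energy $\mathcal E-\kappa\mathcal E'$ is nondecreasing, has the derivative $-\kappa\mathcal E''$, and lies between $\mathcal E_{\rm cl}$ and $\mathcal E$. Integrating with $|d\ln\lambda|=\frac{2+\alpha}4|d\ln\kappa|$, we arrive at

$$\int_\lambda^\infty\Gamma^2(\lambda')\,\frac{d\lambda'}{\lambda'}\le\frac{(4-\alpha^2)^2}{8\alpha}\,\xi(\lambda).\tag{29}$$

This proves statement (iii). For the 2D Coulomb system with $N\lambda^4\ge1$, Eqs. (16), (17), (19) and (29) give explicitly

$$0<\omega_{\rm sr}^2-3\le C(N\lambda^4)^{-1/12},\qquad\int_\lambda^\infty\Gamma^2\,\frac{d\lambda'}{\lambda'}\le C(N\lambda^4)^{-1/12}.\tag{30}$$

The controlling combination $N\lambda^4$ is the one found in [7] with a parabolic Thomas-Fermi profile.

## 5. Discussion

We have complemented the sum-rule upper bound for the 1D breathing frequency by lower bounds. The essential step is that $\psi_1/\psi_0$ is increasing and convex. The frequency shift then becomes a ratio of interparticle and trap forces with positive weights, Eq. (20), which can be estimated without knowing the excited state.

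The opposite trends of 1D and 2D Coulomb systems reported in [7] thus hold with all correlations included. Their dependence on the interaction is also settled. The large-$N$ limits at fixed coupling are:

| | $\alpha<2$ | $\alpha\ge2$ |
|---|---|---|
| $d=1$ (lowest level and mean frequency) | $2$ | $\sqrt{2+\alpha}$ |
| $d\ge2$ (mean frequency) | $\sqrt{2+\alpha}$ | $\sqrt{2+\alpha}$ |

A nonclassical limit requires both one dimension and a repulsion softer than $1/r^2$. Dipoles approach $\sqrt5$ in every dimension.

Some questions remain open. Equation (3) fixes the crossover scale, but it locates the rate of approach to $2$ only between $\epsilon$ and $\epsilon^{1/3}$. For $d\ge2$, the width is controlled only after integration over the coupling, and we make no claim about the lowest level with nonzero strength. Finally, our proof treats the pure power law of Eq. (4). It does not cover the softened Coulomb potential used in the 1D numerics of [7], whose force is not convex at short distances.

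## References

[1] H. Moritz, T. Stöferle, M. Köhl and T. Esslinger, Phys. Rev. Lett. **91**, 250402 (2003).

[2] C. Henning et al., Phys. Rev. Lett. **101**, 045002 (2008).

[3] M. Kulkarni and S. Sabhapandit, arXiv:2611.37516 (2026).

[4] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[5] S. Bauch, K. Balzer, C. Henning and M. Bonitz, Phys. Rev. B **80**, 054515 (2009).

[6] J. W. Abraham and M. Bonitz, Contrib. Plasma Phys. **54**, 27 (2014).

[7] J. W. Abraham, M. Bonitz, C. McDonald, G. Orlando and T. Brabec, New J. Phys. **16**, 013001 (2014); arXiv:1311.5371.

[8] C. R. McDonald et al., Phys. Rev. Lett. **111**, 256801 (2013).

[9] G. E. Astrakharchik and M. D. Girardeau, Phys. Rev. B **83**, 153303 (2011).

[10] P. Pedri, S. De Palo, E. Orignac, R. Citro and M. L. Chiofalo, Phys. Rev. A **77**, 015601 (2008).

[11] E. H. Lieb, J. P. Solovej and J. Yngvason, Phys. Rev. B **51**, 10646 (1995).

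[12] C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[13] X. Zhang, J. Liu, H. Xiao, X.-L. Chen and Y. Zhang, arXiv:2606.29370 (2026).

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[15] R. Holley, Commun. Math. Phys. **36**, 227 (1974).

[16] M. Keller-Ressel, E. Mayerhofer and A. G. Smirnov, arXiv:0910.2195 (2009).

[17] Ş. Nacu, Probab. Theory Relat. Fields **127**, 177 (2003). The lemma is credited there to Y. Peres.

[18] T. Kato, in *Topics in Functional Analysis*, edited by I. Gohberg and M. Kac (Academic Press, 1978), p. 185.

[19] L. A. Caffarelli, Commun. Math. Phys. **214**, 547 (2000).

[20] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).
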